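\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Sin}{s_{\mathrm{in}}}
\newcommand{\nub}{\bar\nu}
\newcommand{\etab}{\bar\eta}
\newcommand{\norm}[1]{\Vert #1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumptions}[theorem]{Assumptions}

\begin{document}

\title[Gaussian approximation of the chemostat]{A short proof of the Gaussian approximation for the mass-structured chemostat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the mass-structured chemostat, bacteria grow on a common substrate, divide and are washed out. A theorem of Cloez and Fritsch states that the fluctuations of this model around its deterministic limit are asymptotically Gaussian in a dual Sobolev space.

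We give a short proof, with the same initial conditions, topology and limit. A single deterministic estimate shows that the fluctuation process is, up to a negligible error, a fixed linear function of its initial value and of a martingale.

We assume that the rates have two square-integrable derivatives in the mass. The original proof uses this condition without listing it, and we show that the theorem is false if it is omitted.

\medskip
\noindent Mathematics Subject Classification (MSC2020): 60F17, 60F05, 60J25, 92D25.
\end{abstract}

\maketitle

\section{Introduction}

A chemostat is a culture vessel whose medium is renewed at a constant rate \citep{monod,novick}. It is classically modelled by differential equations \citep{smith}. \citet{campillo} built an individual-based model in which each bacterium carries its own mass, and obtained an integro-differential equation in the large population limit. The corresponding central limit theorem is the main result of \citet[Theorem 1.2]{cloez}.

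Their proof, the only one known to us, follows the Hilbert space method of \citet{meleard} and \citet{tran}. It takes the law of large numbers as an input, bounds the second moment of the fluctuations, checks a tightness criterion for Hilbert-valued semimartingales, and identifies the limit points. The delicate term is the growth term, which loses one derivative. In the related age-structured setting, \citet{fan} use a chain of three Sobolev spaces and rates of class $C^4$.

We argue path by path instead, and solve the linearized equation once. Its solution map gives the a priori bound, the law of large numbers, the uniqueness of the limit and the convergence. No tightness criterion has to be checked, no limit point has to be identified, and no moment of the fluctuations is estimated. The probabilistic input is Doob's inequality and the martingale central limit theorem in $\RR^d$, both of which the original proof also uses.

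The scheme is that of Kurtz for density dependent Markov chains \citep[Chapter 11, Theorem 2.3]{ethier}. \citet{kaspi} and \citet{reed} used continuous maps in the same spirit for the age processes of queues. Two observations make it work here. First, the martingale has one more derivative than is required of the fluctuations, which pays for the lost one. Second, transporting only the second derivative of the test functions along the growth flow turns the linearized equation into an ordinary differential equation with bounded coefficients. This is a variant of the classical device of commuting derivatives with a transport operator.

The results are stated below. Theorem \ref{th:clt} is proved in Section \ref{sec:clt}. Section \ref{sec:counter} shows that its regularity assumption in the mass cannot be dropped.

\subsection*{Main results}

At time $t$, the population is a finite point measure $\nu^n_t$ on the set of masses $[0,M]$, and the substrate concentration is $S^n_t$. An individual of mass $x$
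\begin{itemize}
\item grows according to $\dot x=g(S^n_t,x)\geq0$;
\item is washed out at rate $D$;
\item splits at rate $b(S^n_t,x)\geq 0$ into masses $\alpha x$ and $(1-\alpha)x$, with $\alpha\in[0,1]$ of law $Q$.
\end{itemize}
Write $\mu(f)=\int f\,\dif\mu$ and $\nub^n_t=\nu^n_t/n$. The substrate starts from a deterministic value $S_0\geq0$ and satisfies
\[
\dot S^n_t=D(\Sin-S^n_t)-\frac kV\,\nub^n_t\big(g(S^n_t,\cdot)\big),
\]
where $D,\Sin,k,V$ are positive constants. Set $\bar s=\max(S_0,\Sin)$. Let $W_j$ be the Sobolev space of functions on $[0,M]$ with $j$ derivatives in $L^2$, let $W_j^*$ be its dual, and put
\[
\HH_0=W_2^*\times\RR,\qquad \HH=W_3^*\times\RR .
\]

\begin{assumptions}[Regularity of the rates]\label{hyp}\
\begin{enumerate}
\item The functions $g$ and $b$ are differentiable in $s$, and $g,b,\partial_sg,\partial_sb$ are Lipschitz in $s$, uniformly in $x$.
\item The function $g$ is continuously differentiable and $g(s,0)=g(s,M)=0$.
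\item For all $x$, $g(0,x)=0$.
\item The norms $\norm{g(s,\cdot)}_{W_2}$ and $\norm{b(s,\cdot)}_{W_2}$ are bounded for $s\in[0,\bar s]$.
\end{enumerate}
\end{assumptions}

By (3), the concentration stays in $[0,\bar s]$. Define
\[
\Delta_\alpha f(x)=f(\alpha x)+f((1-\alpha)x)-f(x),\qquad \Delta f=\int_0^1\Delta_\alpha f\,Q(\dif\alpha).
\]
Fix a finite positive measure $\xi_0$. The deterministic model of \citet{campillo} is the pair $(S_t,\xi_t)$, with $S_t\in[0,\bar s]$ and $\xi_t$ a finite positive measure, such that for $f\in C^1([0,M])$,
\begin{equation}\label{eq:det}
\begin{cases}
\displaystyle \xi_t(f)=\xi_0(f)+\int_0^t\xi_u\big(g(S_u,\cdot)f'+b(S_u,\cdot)\Delta f-Df\big)\,\dif u,\\[2mm]
\displaystyle S_t=S_0+\int_0^t\Big[D(\Sin-S_u)-\frac kV\,\xi_u\big(g(S_u,\cdot)\big)\Big]\dif u .
\end{cases}
\end{equation}
The fluctuation process is
\[
\etab^n_t=(\eta^n_t,R^n_t)=\sqrt n\,\big(\nub^n_t-\xi_t,\;S^n_t-S_t\big).
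\]

\begin{theorem}[Gaussian limit of the fluctuations]\label{th:clt}
Let Assumptions \ref{hyp} hold. Suppose that $\sup_n\EE\norm{\etab^n_0}^2_{\HH_0}<\infty$ and that $\etab^n_0$ converges in distribution in $\HH$ to $\etab_0=(\eta_0,0)$. Then, for every $T>0$, $\etab^n$ converges in distribution in the Skorohod space $\DD([0,T],\HH)$ to a process $\etab=(\eta,R)$ such that, for all $f\in W_3$,
\begin{equation}\label{eq:limit}
\left\{
\begin{aligned}
\eta_t(f)&=\eta_0(f)+\int_0^t\eta_u\big(g(S_u,\cdot)f'+b(S_u,\cdot)\Delta f-Df\big)\,\dif u\\
&\qquad+\int_0^tR_u\,\xi_u\big(\partial_sg(S_u,\cdot)f'+\partial_sb(S_u,\cdot)\Delta f\big)\,\dif u+G_t(f),\\
R_t&=-\int_0^t\Big[DR_u+\frac kV\,\eta_u\big(g(S_u,\cdot)\big)+\frac kV\,R_u\,\xi_u\big(\partial_sg(S_u,\cdot)\big)\Big]\dif u .
\end{aligned}
\right.
\end{equation}
Here $G$ is a continuous centred Gaussian process in $W_1^*$, independent of $\eta_0$. For every $f\in W_1$, and so for every $f\in C^1([0,M])$, $G(f)$ is a martingale with quadratic variation
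\begin{equation}\label{eq:bracketG}
\langle G(f)\rangle_t=\int_0^t\xi_u\big(q_{S_u}(f)\big)\,\dif u,\qquad
q_s(f)=b(s,\cdot)\int_0^1(\Delta_\alpha f)^2\,Q(\dif\alpha)+Df^2 .
\end{equation}
Given $(\eta_0,G)$, the process $\etab$ is the only solution of \eqref{eq:limit} with bounded measurable paths in $\HH_0$.
\end{theorem}

The hypotheses differ from those printed by \citet{cloez} in one respect: they list only items (1)--(3). Item (4) is nevertheless implicit in their work. System \eqref{eq:limit} applies the distribution $\eta_u\in W_2^*$ to $g(S_u,\cdot)$ and, when $f=1$, to $b(S_u,\cdot)$. The proof of their Lemma 2.4 bounds these pairings by a constant times the $W_2^*$ norm, and by duality this bound is (4). Read literally, without (4), the statement is false.

\begin{proposition}[Failure without regularity in the mass]\label{prop:counter}
There are rates $b,g$ of class $C^1$ satisfying items (1)--(3), and deterministic initial conditions with $\etab^n_0$ bounded in $\HH_0$ and tending to $0$ in $\HH$, such that $(\etab^n)$ is not tight in $\DD([0,T],\HH)$ for any $T>0$. Either one of the two rates can be chosen to satisfy (4).
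\end{proposition}

The proof of that lemma also treats $f\mapsto gf'$ as a bounded operator on $W_2$, which it is not. Lemma \ref{lem:linear} below takes care of this term.

\section{Central limit theorem}\label{sec:clt}

We work under the hypotheses of Theorem \ref{th:clt}. Throughout, $t\in[0,T]$ and $s\in[0,\bar s]$, and $C$ denotes deterministic constants independent of $n$, $s$ and $t$.

\subsection{Functional setting}\label{sec:setting}

The spaces $W_1$ and $W_2$ are algebras, and $W_{j+1}$ embeds compactly in $W_j$ and in $C^j=C^j([0,M])$ \citep{adams}. Test functions are pairs $F=(f,r)$ in $E_j=W_j\times\RR$, with the pairing $(\mu,R)(F)=\mu(f)+Rr$. Thus $\HH_0=E_2^*$ and $\HH=E_3^*$. The closed ball $B_a$ of radius $a$ in $\HH_0$ is compact in $\HH$. On this ball, convergence in $\HH$ is the same as weak convergence in $\HH_0$. We identify $\mu\in W_1^*$ with $(\mu,0)\in\HH_0$.

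For $\alpha\in[0,1]$ and $i=1,2$, we have
\[
\norm{f(\alpha\,\cdot)}_\infty\leq\norm f_\infty,\qquad \norm{(f(\alpha\,\cdot))^{(i)}}^2_{L^2}\leq\alpha^{2i-1}\norm{f^{(i)}}^2_{L^2},
\]
so $\Delta$ is bounded on $W_2$. Define an operator and its derivative in $s$ by
\begin{align*}
L_sF&=g(s,\cdot)\Big(f'-\frac kVr\Big)+b(s,\cdot)\Delta f-Df,\\
L'_sF&=\partial_sg(s,\cdot)\Big(f'-\frac kVr\Big)+\partial_sb(s,\cdot)\Delta f .
\end{align*}
Assumptions \ref{hyp} give, for $j=1,2$,
\begin{equation}\label{eq:L}
\norm{L_sF}_{W_j}\leq C\norm F_{E_{j+1}},\qquad
\norm{L'_{s_1}F-L'_{s_2}F}_\infty\leq C|s_1-s_2|\,\norm F_{E_2}.
\end{equation}
The functions $\partial_sg$ and $\partial_sb$ are jointly continuous. Indeed, they are uniformly Lipschitz in $s$ and, for fixed $s$, uniform limits of continuous difference quotients. Hence the set
\[
\KK_0=\{L'_sF:\ s\in[0,\bar s],\ \norm F_{E_2}\leq1\}
\]
is relatively compact in $C^0$. Finally, define $A_t:E_3\to E_2$ by
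\[
A_tF=\big(L_{S_t}F,\ \xi_t(L'_{S_t}F)-Dr\big).
\]
With this notation, system \eqref{eq:limit} reads
\[
\etab_t(F)=\etab_0(F)+\int_0^t\etab_u(A_uF)\,\dif u+G_t(f),\qquad F\in E_3 .
\]

\subsection{Martingale decomposition}\label{sec:mart}

Let $Z_n=\sup_t\big(\nub^n_t(1)+\xi_t(1)\big)$. Since $b$ is bounded, the population size is dominated by a Yule process. Moreover, $\nub^n_0(1)\leq\xi_0(1)+C\norm{\etab^n_0}_{\HH_0}$. Therefore $\sup_n\EE Z_n<\infty$.

Let $M^n$ be the rescaled compensated sum of the jumps of $\nu^n$:
\[
M^n_t(f)=\frac1{\sqrt n}\sum_{0<u\leq t}(\nu^n_u-\nu^n_{u-})(f)-\sqrt n\int_0^t\nub^n_u\big(b(S^n_u,\cdot)\Delta f-Df\big)\,\dif u .
\]
This is a signed measure, c\`adl\`ag in total variation and hence in $W_1^*$. From the jump rates, $M^n(f)$ is a square-integrable martingale with jumps at most $3\norm f_\infty/\sqrt n$. Its predictable bracket, and the resulting Doob inequality, are
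\begin{equation}\label{eq:doob}
\langle M^n(f)\rangle_t=\int_0^t\nub^n_u\big(q_{S^n_u}(f)\big)\,\dif u,\qquad
\EE\sup_tM^n_t(f)^2\leq C\norm f_\infty^2 .
\end{equation}
The chain rule between jumps gives, for $F\in E_3$,
\[
\nub^n_t(f)+rS^n_t=\nub^n_0(f)+rS_0+\int_0^t\big[\nub^n_u(L_{S^n_u}F)+rD(\Sin-S^n_u)\big]\dif u+\frac{M^n_t(f)}{\sqrt n}.
\]
By \eqref{eq:det}, the pair $(\xi,S)$ satisfies the same identity without the martingale. Subtract the two, and write $L_{S^n_u}-L_{S_u}$ as an integral of $L'$. This gives the exact equation
\begin{equation}\label{eq:fluct}
\etab^n_t(F)=\etab^n_0(F)+\int_0^t\big[\etab^n_u(A_uF)+R^n_u\,\rho^n_u(F)\big]\dif u+M^n_t(f),
\end{equation}
where
\[
\rho^n_u(F)=\int_0^1\nub^n_u\big(L'_{S_u+\theta(S^n_u-S_u)}F\big)\,\dif\theta-\xi_u\big(L'_{S_u}F\big).
\]
The boundedness of $\KK_0$ and \eqref{eq:L} give two bounds on this remainder:
\begin{equation}\label{eq:rho}
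\norm{\rho^n_u}_{\HH_0}\leq CZ_n,\qquad
\norm{\rho^n_u}_{\HH_0}\leq CZ_n|S^n_u-S_u|+\sup_{\varphi\in\KK_0}|(\nub^n_u-\xi_u)(\varphi)| .
\end{equation}

\subsection{A deterministic estimate}

\begin{lemma}[Linearized equation]\label{lem:linear}
Let $y\in\HH_0$ and $m\in\DD([0,T],W_1^*)$, and let $h:[0,T]\to\HH_0$ be bounded and measurable. The equation
\begin{equation}\label{eq:linear}
X_t(F)=y(F)+\int_0^t\big[X_u(A_uF)+h_u(F)\big]\dif u+m_t(f),\qquad F\in E_3,
\end{equation}
has a unique bounded measurable solution $X:[0,T]\to\HH_0$, and
\begin{equation}\label{eq:estimate}
\norm{X_t-m_t}_{\HH_0}\leq C\Big(\norm y_{\HH_0}+\int_0^t\big[\norm{m_u}_{W_1^*}+\norm{h_u}_{\HH_0}\big]\dif u\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:L}, the form $F\mapsto m_u(L_{S_u}F)$ has norm at most $C\norm{m_u}_{W_1^*}$ in $\HH_0$. Adding it to $h_u$ and replacing $X$ by $X-m$, we may assume that $m=0$.

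We first isolate the unbounded part of $A_t$. Give $F=(f,r)$ the coordinates $w=f''$ and $z=(f(0),f'(0),r)$. They identify $E_2$ with $L^2\times\RR^3$ and $E_3$ with $W_1\times\RR^3$, with equivalent norms. Write $g_t=g(S_t,\cdot)$ and set
\[
\Gamma_t(w,z)=(g_tw',0),\qquad P_t=A_t-\Gamma_t .
\]
Every term of $A_tF$ has $E_2$ norm at most $C\norm F_{E_2}$, except $g_tv$, where $v=f'-\frac kVr$. For this term, since $g_t(0)=0$,
\[
(g_tv)''-g_tw'=2g_t'w+g_t''v,\qquad (g_tv)(0)=0,\qquad (g_tv)'(0)=g_t'(0)v(0).
\]
As $\norm{g_t'}_\infty+\norm{g_t''}_{L^2}\leq C$ and $\norm v_\infty\leq C\norm F_{E_2}$, the operator $P_t$ extends to $E_2$ with norm at most $C$.

We now remove $\Gamma_t$ by a change of variables. Let $\partial_t\phi_t=g_t\circ\phi_t$ with $\phi_0=\mathrm{id}$. By item (2) of Assumptions \ref{hyp}, $\phi_t$ is a diffeomorphism of $[0,M]$, and both $\phi_t(x)$ and $\phi_t^{-1}(x)$ are $C^1$ in $(t,x)$. So the operators
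\[
U_t(w,z)=(w\circ\phi_t^{-1},z)
\]
and their inverses are uniformly bounded and strongly continuous, on $E_2$ and on $E_3$. For $F\in E_3$, the paths $U_tF$ and $U_t^{-1}F$ are $C^1$ in $E_2$, with
\[
\frac{\dif}{\dif t}U_tF=-\Gamma_tU_tF,\qquad \frac{\dif}{\dif t}U_t^{-1}F=U_t^{-1}\Gamma_tF .
\]
These facts follow from the chain rule when $w$ is smooth, and by density in general.

We need a product rule. Suppose that $X_t$ is bounded in $\HH_0$ and Lipschitz in $\HH$, and that $F_t$ is continuous in $E_3$ and $C^1$ in $E_2$. The identity
\[
X_t(F_t)-X_u(F_u)=(X_t-X_u)(F_t)+X_u(F_t-F_u)
\]
shows that $X_t(F_t)$ is Lipschitz, with derivative $\dot X_t(F_t)+X_t(\dot F_t)$ almost everywhere.

A bounded solution of \eqref{eq:linear} is Lipschitz in $\HH$. By the product rule, $Y_t(F)=X_t(U_tF)$ then satisfies
\begin{equation}\label{eq:ode}
Y_t(F)=y(F)+\int_0^t\big[Y_u(U_u^{-1}P_uU_uF)+h_u(U_uF)\big]\dif u
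\end{equation}
for $F\in E_3$, and by density for $F\in E_2$. Conversely, if $Y$ is a bounded solution of \eqref{eq:ode}, the same rule shows that $X_t(F)=Y_t(U_t^{-1}F)$ solves \eqref{eq:linear}. Now \eqref{eq:ode} is a linear differential equation in $\HH_0$ whose coefficients are uniformly bounded, strongly measurable operators. Picard iteration gives a solution, and Gronwall's lemma gives uniqueness and \eqref{eq:estimate}.
\end{proof}

We write $\Phi(y,m)$ for the solution of \eqref{eq:linear} with $h=0$. The map $\Phi$ is linear.

\subsection{Proof of Theorem \ref{th:clt}}

We show that $\etab^n$ is close to $\Phi(\etab^n_0,M^n)$, that the pair $(\etab^n_0,M^n)$ converges, and that $\Phi$ preserves this convergence.

\subsubsection*{Step 1: Linearization}

Each path of $\etab^n$ is bounded in $\HH_0$, because $Z_n<\infty$. We can therefore apply Lemma \ref{lem:linear} to \eqref{eq:fluct}, with $h=R^n\rho^n$. The first bound in \eqref{eq:rho} and Gronwall's lemma yield
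\[
\Lambda_n:=\sup_t\norm{\etab^n_t}_{\HH_0}\leq C\Big(\norm{\etab^n_0}_{\HH_0}+\sup_t\norm{M^n_t}_{W_1^*}\Big)e^{CZ_n}.
\]
To bound the martingale, let $e_j$ be the function $\cos(j\pi x/M)$ normalized in $W_1$, for $j\geq0$. Integration by parts gives $\langle f,e_j\rangle_{W_1}=(1+j^2\pi^2/M^2)\langle f,e_j\rangle_{L^2}$. So $(e_j)$ is an orthonormal basis of $W_1$, and $\norm{e_j}_\infty\leq C/(1+j)$. By \eqref{eq:doob},
\begin{equation}\label{eq:tail}
\sum_{j\geq J}\EE\sup_tM^n_t(e_j)^2\leq\frac C{1+J},\qquad J\geq0 .
\end{equation}
The case $J=0$ and Parseval's identity show that $(\Lambda_n)$ is bounded in probability.

This contains the law of large numbers: for every relatively compact $\KK\subset C^0$,
\begin{equation}\label{eq:lln}
\sup_t|S^n_t-S_t|+\sup_t\sup_{\varphi\in\KK}|(\nub^n_t-\xi_t)(\varphi)|\longrightarrow0\quad\text{in probability.}
\end{equation}
Indeed, cover $\KK$ by finitely many balls of radius $\varepsilon$ with centres in $W_2$. The left-hand side is then at most $\varepsilon Z_n+C_\varepsilon\Lambda_n/\sqrt n$.

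By \eqref{eq:lln} and the second bound in \eqref{eq:rho}, $\sup_t\norm{\rho^n_t}_{\HH_0}\to0$ in probability. The difference $\etab^n-\Phi(\etab^n_0,M^n)$ solves \eqref{eq:linear} with $y=0$, $m=0$ and $h=R^n\rho^n$. Hence, by \eqref{eq:estimate},
\begin{equation}\label{eq:close}
\sup_t\norm{\etab^n_t-\Phi(\etab^n_0,M^n)_t}_{\HH_0}\leq C\Lambda_n\sup_t\norm{\rho^n_t}_{\HH_0}\longrightarrow0\quad\text{in probability.}
\end{equation}

\subsubsection*{Step 2: Convergence of the martingale}

We use the following form of the martingale central limit theorem \citep[Chapter 7, Theorem 1.4]{ethier}. Consider square-integrable martingales in $\RR^d$, started at $0$, with continuous predictable brackets and with jumps bounded by constants tending to $0$. Suppose that at each time their bracket matrices converge in probability to $c(t)$, where $c$ is continuous and deterministic. Then they converge in distribution in $\DD([0,T],\RR^d)$ to the continuous centred Gaussian martingale with bracket $c$.

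For $f\in C^0$, the map $s\mapsto q_s(f)$ is Lipschitz from $[0,\bar s]$ to $C^0$. Applying \eqref{eq:lln} to its range, we see that $\langle M^n(f)\rangle_t$ converges in probability to the integral in \eqref{eq:bracketG}. Mixed brackets converge by polarization. So $(M^n(e_j))_{j<J}$ converges to a continuous Gaussian martingale, for every $J$.

These limit laws are consistent. They define a sequence $(G(e_j))_{j\geq0}$, which also satisfies \eqref{eq:tail}, by Doob's inequality. The series $G_t=\sum_jG_t(e_j)\langle e_j,\cdot\rangle_{W_1}$ therefore converges in $W_1^*$, uniformly in $t$, almost surely and in $L^2$. Its sum is continuous and Gaussian. The martingale property and \eqref{eq:bracketG} extend from the span of the $e_j$ to $W_1$ by density. By \eqref{eq:tail}, keeping only $J$ coordinates changes $M^n$ and $G$ by $O(J^{-1/2})$ in expected supremum norm, uniformly in $n$. Letting $n\to\infty$ and then $J\to\infty$, we find that $M^n$ converges in distribution to $G$ in $\DD([0,T],W_1^*)$.

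To include the initial value, we change the measure as in \citet[Section 3.10]{delyon}. Let $\chi:\HH\to[1,2]$ be continuous, and give $\PP$ the density $\chi(\etab^n_0)/\EE\chi(\etab^n_0)$. This density is known at time $0$, so the martingales and their brackets are unchanged. It is at most $2$, so \eqref{eq:tail} and \eqref{eq:lln} still hold. Thus $M^n$ converges to $G$ under the new measures as well. This means that
\[
\EE\big[\chi(\etab^n_0)\,\Theta(M^n)\big]\longrightarrow\EE\chi(\etab_0)\;\EE\Theta(G)
\]
for every bounded continuous $\Theta$. By linearity, this holds for every bounded continuous $\chi$. So $(\etab^n_0,M^n)$ converges in distribution to $(\etab_0,G)$, with independent components.

\subsubsection*{Step 3: Continuity of the solution map}

We claim that $\Phi$ is continuous from $B_a\times\DD([0,T],W_1^*)$ to $\DD([0,T],\HH)$, where $B_a$ carries the topology of $\HH$. Write
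\[
\Phi(y,m)=m+\big[\Phi(0,m)-m\big]+\Phi(y,0).
\]
The last two terms are continuous paths in $\HH$, so it suffices to show that they depend continuously on $(y,m)$ for the uniform norm. For the middle term, this follows from \eqref{eq:estimate}, since Skorohod convergence implies convergence in $L^1([0,T],W_1^*)$. For $y\in B_a$, the paths $\Phi(y,0)$ are uniformly bounded in $\HH_0$ and uniformly Lipschitz in $\HH$. By the Arzel\`a--Ascoli theorem, $\Phi(\cdot,0)$ is a compact linear operator from $\HH_0$ to $C([0,T],\HH)$. It therefore turns weak convergence into uniform convergence, which proves the claim.

We have $\PP(\etab^n_0\notin B_a)\leq C/a^2$. As $B_a$ is closed in $\HH$, the same bound holds for $\etab_0$, so $\etab_0\in\HH_0$ almost surely. Let $\mathcal F$ be a closed subset of $\DD([0,T],\HH)$. By the claim, the set $\{(y,m):y\in B_a,\ \Phi(y,m)\in\mathcal F\}$ is closed, and Step 2 gives
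\[
\limsup_n\PP\big(\Phi(\etab^n_0,M^n)\in\mathcal F\big)\leq\PP\big(\Phi(\etab_0,G)\in\mathcal F\big)+C/a^2 .
\]
Letting $a\to\infty$ shows that $\Phi(\etab^n_0,M^n)$ converges in distribution to $\etab=\Phi(\etab_0,G)$. By \eqref{eq:close}, so does $\etab^n$. By Lemma \ref{lem:linear}, $\etab$ is the unique solution of \eqref{eq:limit} with bounded measurable paths in $\HH_0$. \qed

\section{Regularity in the mass}\label{sec:counter}

A bound in $W_2^*$ allows the initial masses to be spread symmetrically over a distance $n^{-1/3}$. A rate that is only $C^1$ can respond to this spread by more than $n^{-1/2}$.

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Take $M=2$, $S_0=\Sin=1$ and any $Q$. The function
\[
\beta(x)=x(2-x)\,|x-1|^{5/4}
\]
is $C^1$ but does not belong to $W_2$. Consider either of the models
\[
\text{(a)}\quad b(s,x)=\beta(x),\ \ g=0;\qquad\qquad
\text{(b)}\quad b=0,\ \ g(s,x)=s\,\beta(x).
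\]
Both satisfy items (1)--(3). In both, $S_t=1$ and $\xi_t=2e^{-Dt}\delta_1$ solve \eqref{eq:det}. Put $\varepsilon_n=n^{-1/3}$ and $\nu^n_0=n(\delta_{1-\varepsilon_n}+\delta_{1+\varepsilon_n})$. By Taylor's formula,
\[
\eta^n_0(f)=\sqrt n\int_{-\varepsilon_n}^{\varepsilon_n}(\varepsilon_n-|x|)\,f''(1+x)\,\dif x .
\]
Hence $\norm{\eta^n_0}_{W_2^*}\leq\sqrt n\,\varepsilon_n^{3/2}=1$ and $\norm{\eta^n_0}_{W_3^*}\leq C\sqrt n\,\varepsilon_n^2\to0$, as required.

Let $I_n=\sqrt n\int_0^T\nub^n_u(\beta)\,\dif u$. Consider the individuals of initial mass $1+\varepsilon_n$ that neither divide nor leave before time $T$. Since $b\leq1$, their number dominates a binomial variable with parameters $n$ and $e^{-(1+D)T}$. Since $0\leq g\leq|x-1|$, their masses stay in $[1+\varepsilon_n,1+e^T\varepsilon_n]$, where $\beta\geq\varepsilon_n^{5/4}/2$ for large $n$. So there is $c>0$ such that
\begin{equation}\label{eq:blowup}
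\PP\big(I_n\geq c\,n^{1/12}\big)\longrightarrow1 .
\end{equation}

The martingale decomposition and the bound \eqref{eq:doob} remain valid, because $b$ is bounded. They give
\begin{align*}
\text{(a)}\qquad& I_n=\eta^n_T(1)+D\int_0^T\eta^n_u(1)\,\dif u-M^n_T(1),\\
\text{(b)}\qquad& \frac kV\,I_n\,\inf_{u\leq T}S^n_u\leq-R^n_T-D\int_0^TR^n_u\,\dif u .
\end{align*}
If $(\etab^n)$ were tight in $\DD([0,T],\HH)$, then $\sup_t(|\eta^n_t(1)|+|R^n_t|)$ would be bounded in probability. In particular, $\inf_{u\leq T}S^n_u$ would tend to $1$ in probability. In both models $(I_n)$ would then be bounded in probability, which contradicts \eqref{eq:blowup}.
\end{proof}

\end{document}
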